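\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\yy}{\mathtt{y}}
\newcommand{\zz}{\mathtt{z}}
\newcommand{\LR}{\mathtt{LR}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Zh}{\mathbb{Z}[\![\mathbf{h}]\!]}
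\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Extremal weight crystals of arbitrary level]
{Tensor products of extremal weight crystals of arbitrary level
over affine Lie algebras of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose every tensor product of extremal weight crystals of type $\fb_\infty$, $\fc_\infty$ or $\fd_\infty$,
with no condition on the signs or parities of the levels.
The connected components are classified by triples of two dominant weights and a partition,
and in general they are not extremal weight crystals.
We also present the Grothendieck ring of extremal weight crystals of all nonnegative levels by generators and relations.
This settles the case of odd levels left open by Heo.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

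\section{Introduction}

To each integral weight $\xi$ of a symmetrizable Kac-Moody algebra $\g$, Kashiwara \cite{Kas94} attaches
an integrable $U_q(\g)$-module generated by an extremal vector of weight $\xi$, together with a crystal base $B(\xi)$.
When $\g$ is an affine Lie algebra of infinite rank, these extremal weight crystals are connected.
In general they have neither a highest weight nor a character, and their tensor product is not commutative.

In types $\mathfrak a_{+\infty}$ and $\mathfrak a_\infty$, their tensor products and Grothendieck rings are studied by Kwon \cite{K09,K11,K11b}
(see \cite{KL25} for the modules of type $\mathfrak a_{+\infty}$).
In types $\fb_\infty$, $\fc_\infty$ and $\fd_\infty$, Lecouvey \cite{Le09} treats level zero,
and Naito and Sagaki \cite{NS12} decompose $B(\xi)\otimes B(\eta)$ whenever both levels are nonnegative.
Heo \cite[Theorem 6.8]{Heo} describes the Grothendieck ring for nonnegative levels by generators and relations.
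In types $\fb_\infty$ and $\fd_\infty$ that description requires the levels to be even, and the odd levels are left as a problem.

In this paper, we remove both the parity condition and the sign condition in types $\fb_\infty$, $\fc_\infty$ and $\fd_\infty$.
Our first result (Theorem \ref{thm:ring}) concerns the Grothendieck ring $\mathcal K$ for all nonnegative levels. We show that
\[ \mathcal K\ \cong\ \Z[\zz_1,\zz_2,\dots]\otimes\Z[\![\hh_0,\hh_1,\dots]\!],\qquad
   f\,\zz_k=\sum_{m=0}^k\zz_{k-m}\,\partial_m(f). \]
Here $\hh_i$ is the class of the $i$-th fundamental crystal, $\zz_k$ is the class of the crystal of columns of height $k$,
and the $\partial_m$ are explicit operators on power series $f$ in the $\hh_i$.
On characters, $\partial_m$ is the skewing operator $e_m^\perp$.
So $\mathcal K$ is described by differential operators on a character ring, as anticipated in the introduction of \cite{K11}.
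At even levels we recover Heo's description in types $\fb_\infty$ and $\fc_\infty$,
and we find that one quadratic relation has to be added to it in type $\fd_\infty$ (Remark \ref{rem:even}).

Our second result covers the whole weight lattice.
For dominant weights $M,\Lambda$ and a partition $\mu$, put
\[ B(M,\mu,\Lambda)=B(-M)\otimes B(\varpi_\mu)\otimes B(\Lambda), \]
where $\varpi_\mu$ is the level-zero weight with coordinates $\mu$.
We prove that these crystals are connected and pairwise non-isomorphic,
and that $B(M,\mu,\Lambda)$ is an extremal weight crystal only when $M=0$ or $\Lambda=0$ (Theorem \ref{thm:class}).
They are exactly the connected components of tensor products of extremal weight crystals,
and we give the decomposition of the tensor product of any two of them (Theorem \ref{thm:main}).
The multiplicities in this rule are finite. Those in a threefold product can be infinite (Example \ref{ex:infinite}),
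which is why the second result is a decomposition rule and not a presentation of a ring.

There are three ingredients.
The first is a reciprocity law for $B(\Lambda)\otimes B(-M)$.
We deduce it from Kashiwara's two crystal structures on the modified quantum group,
following the idea behind the Peter-Weyl type decompositions in \cite{Kas94,BN04};
in type $\mathfrak a$ this tensor product is decomposed by means of tableaux in \cite{K11b}.
The second is a raising argument, which proves connectedness and recovers $\Lambda$ from the crystal $B(M,\mu,\Lambda)$.
The closest earlier connectedness results are the case $M=0$ in \cite{NS12} and the $\mathfrak a_{+\infty}$ analogue in \cite{K09}.
The third is restriction to the Levi subalgebra of type $\mathfrak a_{+\infty}$.
It reduces the commutation relations in $\mathcal K$ to those found in \cite{K09}, uniformly in the level.

Section \ref{sec:prelim} fixes notation.
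Section \ref{sec:extremal} recalls the facts on extremal weight crystals that we use and proves the reciprocity law.
Section \ref{sec:class} classifies the crystals $B(M,\mu,\Lambda)$.
Section \ref{sec:char} deals with characters and restriction, and Section \ref{sec:ring} with the ring $\mathcal K$.
The general decomposition rule is proved in Section \ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Lie algebras of infinite rank}
Throughout, $\g$ is $\fb_\infty$, $\fc_\infty$ or $\fd_\infty$, with index set $I=\Z_+=\{0,1,\dots\}$.
We use the conventions of \cite{Heo}. The weight lattice is
\[ P=\Z\Lambda_0\oplus\bigoplus_{j\ge1}\Z\epsilon_j, \]
and the level $\lv(\xi)$ of $\xi\in P$ is the coefficient of $\Lambda_0$.
We also write $\xi=\sum_j\xi_j\epsilon_j=(\xi_1,\xi_2,\dots)$,
where $\Lambda_0=(-1,-1,\dots)$ in type $\fc$ and $\Lambda_0=(-\frac12,-\frac12,\dots)$ in types $\fb$ and $\fd$.
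Let $\cP$ be the set of partitions, and let $\mu'$ be the conjugate of $\mu\in\cP$.
Put $\varpi_\mu=\sum_j\mu_j\epsilon_j$ and $\varpi_k=\varpi_{(1^k)}$.
For $i\ge1$ we have $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\langle\xi,\alpha_i^\vee\rangle=\xi_i-\xi_{i+1}$.
The remaining data are as follows.
\[\begin{array}{c|c|c|l}
 &\alpha_0&\langle\xi,\alpha_0^\vee\rangle&\text{fundamental weights}\\ \hline
\fb&-\epsilon_1&-2\xi_1&\Lambda_a=2\Lambda_0+\varpi_a\ (a\ge1)\\
\fc&-2\epsilon_1&-\xi_1&\Lambda_a=\Lambda_0+\varpi_a\ (a\ge1)\\
\fd&-\epsilon_1-\epsilon_2&-\xi_1-\xi_2&\Lambda_1=\Lambda_0+\epsilon_1,\quad\Lambda_a=2\Lambda_0+\varpi_a\ (a\ge2)
\end{array}\]
The \emph{spin nodes} are $0$ in type $\fb$, and $0,1$ in type $\fd$. Type $\fc$ has none.

Let $P^+$ be the set of dominant weights. Its elements are denoted by $\Lambda,M,N,K$,
and each has the form $\ell\Lambda_0+\varpi_\lambda$ with $\ell\ge0$ and $\lambda\in\cP$.
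Define an additive map $\deg:P\to\Z$ by $\deg\Lambda_0=\deg\epsilon_j=1$.
Dominant weights have nonnegative degree, and there are finitely many of each degree.
Write $N\le\Lambda$ if $\Lambda-N\in\sum_i\Z_+\alpha_i$.
Since $\deg\alpha_i\le0$ for all $i$,
\begin{equation}\label{eq:finite}
\{\Lambda\in P^+\mid \Lambda\ge N\}\ \text{ is finite for every }N\in P^+.
\end{equation}

Let $W$ be the Weyl group. For $n\ge4$, let $\g_n$ be the Levi subalgebra of finite type with nodes $0,\dots,n-1$.
Its Weyl group $W_n$ acts by signed permutations of the first $n$ coordinates.
Let $\fl$ be the Levi subalgebra of type $\mathfrak a_{+\infty}$ with nodes $1,2,\dots$.
Crystals over $\g_n$ and $\fl$ keep their weights in $P$.

\subsection{Crystals}
A crystal is \emph{regular} if its restriction to every Levi subalgebra of finite type is the crystal of an integrable module.
We write $\te_i^{\max}b=\te_i^{\,\varepsilon_i(b)}b$.
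Tensor products follow Kashiwara's convention \cite{Kas95}, so $\te_i$ acts on the first factor of $x\otimes y$
exactly when $\varphi_i(x)\ge\varepsilon_i(y)$. For regular crystals this gives
\begin{equation}\label{eq:emax}
\te_i^{\max}(x\otimes y)=\te_i^{\max}x\otimes\te_i^{\,k}y,\qquad k=\max\{0,\varepsilon_i(y)-\varphi_i(x)\}.
\end{equation}
The dual crystal $B^\vee$ is obtained by reversing arrows and negating weights.
It satisfies $(B_1\otimes B_2)^\vee\cong B_2^\vee\otimes B_1^\vee$.
We denote by $C(b)$ the connected component of $b$,
and by $[B:C]$ the number of components of $B$ isomorphic to a connected crystal $C$.

The Weyl group acts on every regular crystal \cite{Kas94}.
An element $b$ is \emph{extremal} if $\varepsilon_i(wb)\varphi_i(wb)=0$ for all $w\in W$ and $i\in I$.
In a connected regular crystal of finite type, the extremal elements form the Weyl group orbit of the highest weight element,
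and each of them is the only element of its weight.

\section{Extremal weight crystals}\label{sec:extremal}
\subsection{Known results}
For $\xi\in P$, the extremal weight crystal $B(\xi)$ is a regular crystal with an extremal element $b_\xi$ of weight $\xi$.
We have $B(\xi)^\vee\cong B(-\xi)$, and $B(\Lambda)$ is the usual highest weight crystal for $\Lambda\in P^+$ \cite{Kas94}.
Write $\LR^\lambda_{\mu\nu}$ for the Littlewood-Richardson coefficients.

\begin{thm}[{\cite[Sections 3 and 4]{NS12}}]\label{thm:NS}\hfill
\begin{enumerate}
\item Each $B(\xi)$ is connected, and $B(\xi)\cong B(\eta)$ if and only if $\eta\in W\xi$.
\item $B(\varpi_\mu)\otimes B(\varpi_\nu)\cong\bigoplus_\lambda B(\varpi_\lambda)^{\oplus\LR^\lambda_{\mu\nu}}$ for $\mu,\nu\in\cP$.
\item The crystals $B(\varpi_\mu)\otimes B(\Lambda)$ with $\mu\in\cP$ and $\Lambda\in P^+$ are pairwise non-isomorphic.
Up to isomorphism, they are exactly the extremal weight crystals of nonnegative level.
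\item If $\lv(\xi),\lv(\eta)\ge0$, then every component of $B(\xi)\otimes B(\eta)$ is an extremal weight crystal.
\end{enumerate}
\end{thm}

Since $-\varpi_\mu\in W\varpi_\mu$, the crystal $B(\varpi_\mu)$ is self-dual.
Hence the crystals $B(-M)\otimes B(\varpi_\mu)$ list the extremal weight crystals of nonpositive level without repetition.

Let $B_n(\xi)$ be the $\g_n$-component of $b_\xi$. By (1), $B(\xi)=\bigcup_nB_n(\xi)$.
It follows that the extremal elements of $B(\xi)$ are the $wb_\xi$, and that there is exactly one of each weight in $W\xi$.
So if $B$ is a disjoint union of extremal weight crystals, then
\begin{equation}\label{eq:count}
[B:B(\xi)]=\#\{b\in B\mid b\text{ is extremal and }\wt(b)=\xi\}.
\end{equation}
For dominant $\xi$, the right-hand side counts the elements of weight $\xi$ that are killed by all $\te_i$.

\subsection{A reciprocity law}
The crystal of the modified quantum group is the regular crystal
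\[ \tB=\bigsqcup_{\zeta\in P}\tB_\zeta,\qquad \tB_\zeta=B(\infty)\otimes T_\zeta\otimes B(-\infty). \]
We use the following results of Kashiwara (\cite{Kas94} and \cite[Section 8]{Kas95}; see also \cite[Sections 2.2 and 3.1]{Kas02}).
\begin{enumerate}
\item[(K1)] The involutions $*$ of $B(\pm\infty)$ give an involution of $\tB$,
\[ (b_1\otimes t_\zeta\otimes b_2)^*=b_1^*\otimes t_{-\zeta-\wt(b_1)-\wt(b_2)}\otimes b_2^*, \]
and the operators $\te_i^{\,*}=*\,\te_i\,*$ and $\tf_i^{\,*}=*\,\tf_i\,*$ are strict morphisms of $\tB$.
\item[(K2)] $B(\zeta)=\{b\in\tB_\zeta\mid b^*\text{ is extremal}\}$, with $b_\zeta=u_\infty\otimes t_\zeta\otimes u_{-\infty}$.
\item[(K3)] For $\Lambda,M\in P^+$ there is a strict embedding $B(\Lambda)\otimes B(-M)\to\tB_{\Lambda-M}$.
Its image consists of the $b_1\otimes t_{\Lambda-M}\otimes b_2$ such that
$\varepsilon_i(b_1^*)\le\langle\Lambda,\alpha_i^\vee\rangle$ and $\varphi_i(b_2^*)\le\langle M,\alpha_i^\vee\rangle$ for all $i$.
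\end{enumerate}

\begin{lem}\label{lem:tB}
Every component of $\tB$ is an extremal weight crystal.
\end{lem}
\begin{proof}
The elements $b_1\otimes t_\zeta\otimes b_2$ with $\wt(b_1),\wt(b_2)\in\sum_{i<n}\Z\alpha_i$
form the crystal $\tB$ of $\g_n$, compatibly with $*$.
A given $b\in\tB$ lies in this subset for some $n$.
Applying operators $\te_i^{\,*}$ with $i<n$ to $b$, we reach an element $c$ such that $c^*$ is a $\g_n$-highest weight element.
By (K1), $C(b)\cong C(c)$. Suppose that $c\in\tB_\zeta$.
By (K2) for $\g_n$, the element $c$ belongs to the extremal weight $\g_n$-crystal of weight $\zeta$.
That crystal is connected, since $\g_n$ is of finite type, and it contains $u_\infty\otimes t_\zeta\otimes u_{-\infty}$.
Hence $C(c)=C(b_\zeta)$, which is $B(\zeta)$ by Theorem \ref{thm:NS}\,(1).
\end{proof}

\begin{prop}\label{prop:recip}
Let $\Lambda,M\in P^+$. Then $B(\Lambda)\otimes B(-M)$ is a disjoint union of extremal weight crystals,
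and the multiplicity of $B(\xi)$ in it is
\begin{equation}\label{eq:recipcount}
\#\{b\in B(\xi)\mid\wt(b)=\Lambda-M,\ \varepsilon_i(b)\le\langle M,\alpha_i^\vee\rangle\text{ for all }i\in I\}.
\end{equation}
In particular, if $\lv(\xi)\ge0$, then
\begin{equation}\label{eq:recip}
[B(\Lambda)\otimes B(-M):B(\xi)]=[B(M)\otimes B(\xi):B(\Lambda)].
\end{equation}
\end{prop}
\begin{proof}
The first assertion follows from (K3) and Lemma \ref{lem:tB}.
For $b=b_1\otimes t_\zeta\otimes b_2$, (K1) and the tensor product rule give
\[ \wt(b^*)=-\zeta,\qquad
   \varepsilon_i(b^*)=\max\{\varepsilon_i(b_1^*),\ \varphi_i(b_2^*)+\langle\zeta,\alpha_i^\vee\rangle\}. \]
So the image in (K3) consists of all $b\in\tB$ with $\wt(b^*)=M-\Lambda$ and
$\varepsilon_i(b^*)\le\langle\Lambda,\alpha_i^\vee\rangle$ for all $i$.
By (K1) and (K2), $b$ is extremal of weight $\xi$ if and only if $b^*\in B(-\xi)$.
By \eqref{eq:count}, the multiplicity of $B(\xi)$ is therefore
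\[ \#\{c\in B(-\xi)\mid\wt(c)=M-\Lambda,\ \varepsilon_i(c)\le\langle\Lambda,\alpha_i^\vee\rangle\text{ for all }i\}. \]
For $c$ of weight $M-\Lambda$, the dual element $c^\vee\in B(\xi)$ satisfies
$\varepsilon_i(c^\vee)=\varphi_i(c)=\varepsilon_i(c)+\langle M-\Lambda,\alpha_i^\vee\rangle$.
This gives \eqref{eq:recipcount}.

The elements of $B(M)\otimes B(\xi)$ of weight $\Lambda$ that are killed by all $\te_i$
are the $b_M\otimes b$ with $b$ as in \eqref{eq:recipcount}.
Thus \eqref{eq:recip} follows from Theorem \ref{thm:NS}\,(4) and \eqref{eq:count}.
\end{proof}

\section{Connected crystals of mixed level}\label{sec:class}
\subsection{Raising operators}
For elements $z,z'$ of a regular crystal, write $z\preceq z'$ if $z'$ is obtained from $z$
by a finite, possibly empty, sequence of operators $\te_j^{\max}$ with $j\in I$.

\begin{lem}\label{lem:phi}
Suppose that $\lv(\eta)\le0$. For every $x\in B(\eta)$ and $i\in I$, there exists $x'\succeq x$ with $\varphi_i(x')=0$.
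\end{lem}
\begin{proof}
The coordinates of $\eta$ are eventually equal to a constant $L$, and $L\ge0$ by hypothesis.
Choose $n\ge\max\{i,4\}$ such that $x\in B_n(\eta)$ and $\eta_j=L$ for all $j\ge n$.
Let $x_{n+1}$ be the $\g_n$-highest weight element of $B_n(\eta)$.
Then $x\preceq x_{n+1}$, and $x_{n+1}\in W_nb_\eta$ is extremal.
Its weight $(\zeta_1,\dots,\zeta_n,L,L,\dots)$ is $\g_n$-dominant, so in all three types
\[ -|\zeta_1|\ge\zeta_2\ge\dots\ge\zeta_n. \]
Hence $|\zeta_1|=\min_{j\le n}|\eta_j|\le L$, and $\zeta_k\le L$ for all $k\le n$.

Put $x_k=\te_k^{\max}x_{k+1}$ for $k=n,n-1,\dots,1$. We claim that $x_k$ is extremal of weight
\[ (\zeta_1,\dots,\zeta_{k-1},L,\zeta_k,\dots,\zeta_n,L,\dots). \]
This holds for $x_{n+1}$. If it holds for $x_{k+1}$, then $\langle\wt(x_{k+1}),\alpha_k^\vee\rangle=\zeta_k-L\le0$.
By extremality, $\varphi_k(x_{k+1})=0$ and $x_k$ is the image of $x_{k+1}$ under the $k$-th simple reflection.
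This proves the claim, and it shows that $x'=x_{i+1}$ works when $i\ge1$.

Finally, $\langle\wt(x_1),\alpha_0^\vee\rangle$ equals $-2L$, $-L$ or $-L-\zeta_1$ according to the type.
All three numbers are nonpositive, so $\varphi_0(x_1)=0$.
\end{proof}

\begin{lem}\label{lem:raise}
Suppose that $\lv(\eta)\le0$ and $\Lambda\in P^+$.
For every $z\in B(\eta)\otimes B(\Lambda)$, there exists $x\in B(\eta)$ with $z\preceq x\otimes b_\Lambda$.
\end{lem}
\begin{proof}
Among all $x\otimes y\succeq z$, choose one for which the height of $\Lambda-\wt(y)$ is minimal.
Fix $i\in I$, and apply to $x\otimes y$ the sequence of operators that Lemma \ref{lem:phi} provides for $x$ and $i$.
By \eqref{eq:emax}, the result is $x'\otimes y'$, where $\varphi_i(x')=0$ and $y'$ is obtained from $y$ by raising operators.
Minimality forces $y'=y$.
By \eqref{eq:emax} again, the second factor of $\te_i^{\max}(x'\otimes y)$ is $\te_i^{\max}y$,
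so minimality forces $\varepsilon_i(y)=0$. As $i$ is arbitrary, $y=b_\Lambda$.
\end{proof}

\subsection{Classification}
\begin{df}
For $M,\Lambda\in P^+$ and $\mu\in\cP$, let
\[ B(M,\mu,\Lambda)=B(-M)\otimes B(\varpi_\mu)\otimes B(\Lambda). \]
\end{df}
Note that
\begin{equation}\label{eq:dual}
B(M,\mu,\Lambda)^\vee\cong B(\Lambda,\mu,M).
\end{equation}

\begin{thm}\label{thm:class}
The crystals $B(M,\mu,\Lambda)$ are connected and pairwise non-isomorphic.
The extremal weight crystals are exactly those with $M=0$ or $\Lambda=0$.
\end{thm}
\begin{proof}
Write $B(-M)\otimes B(\varpi_\mu)\cong B(\eta)$ with $\lv(\eta)\le0$, and put $Z=B(\eta)\otimes B(\Lambda)$.
The tensor product rule gives
\begin{equation}\label{eq:top}
\te_i(x\otimes b_\Lambda)=\te_ix\otimes b_\Lambda,\qquad
\varphi_i(x\otimes b_\Lambda)=\varphi_i(x)+\langle\Lambda,\alpha_i^\vee\rangle.
\end{equation}
Since $B(\eta)$ is connected, the first equality shows that $B(\eta)\otimes b_\Lambda$ lies in one component of $Z$.
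By Lemma \ref{lem:raise}, $Z$ is connected.

Next we claim that, for each $i\in I$,
\begin{equation}\label{eq:invariant}
\langle\Lambda,\alpha_i^\vee\rangle=\max_{z\in Z}\ \min_{z'\succeq z}\ \varphi_i(z').
\end{equation}
Given $z$, Lemmas \ref{lem:raise} and \ref{lem:phi} and \eqref{eq:top} give $x'\otimes b_\Lambda\succeq z$ with $\varphi_i(x')=0$.
So the minimum is at most $\langle\Lambda,\alpha_i^\vee\rangle$ for every $z$.
If $z\in B(\eta)\otimes b_\Lambda$, then every $z'\succeq z$ lies in $B(\eta)\otimes b_\Lambda$,
so the minimum is at least $\langle\Lambda,\alpha_i^\vee\rangle$ by \eqref{eq:top}. This proves \eqref{eq:invariant}.

Now let $\psi:B(\eta)\otimes B(\Lambda)\to B(\eta')\otimes B(\Lambda')$ be an isomorphism,
where $\lv(\eta')\le0$ and $\Lambda'\in P^+$.
By \eqref{eq:invariant}, $\Lambda=\Lambda'$.
Apply Lemma \ref{lem:raise} to $\psi(b_\eta\otimes b_\Lambda)$, and apply the same operators to $b_\eta\otimes b_\Lambda$.
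We obtain $x$ and $x'$ with $\psi(x\otimes b_\Lambda)=x'\otimes b_\Lambda$.
Take $n$ with $x\in B_n(\eta)$ and $x'\in B_n(\eta')$.
By \eqref{eq:top}, the $\g_n$-components of $x\otimes b_\Lambda$ and $x'\otimes b_\Lambda$
have highest weights $w\eta+\Lambda$ and $w'\eta'+\Lambda$ for some $w,w'\in W_n$.
These weights are equal, so $B(\eta)\cong B(\eta')$.
Since $B(\eta)$ determines $(M,\mu)$, the crystals $B(M,\mu,\Lambda)$ are pairwise non-isomorphic.
The last assertion now follows from Theorem \ref{thm:NS}\,(3) and its dual.
\end{proof}

\section{Characters and restriction}\label{sec:char}
\subsection{The character ring}
Let $\Sym$ be the ring of symmetric functions in $x_1,x_2,\dots$,
with Schur functions $s_\lambda$ and elementary symmetric functions $e_k$ (where $e_k=0$ for $k<0$).
Write $f\mapsto\sum f_{(1)}\otimes f_{(2)}$ for its coproduct, and $f^\perp$ for the adjoint of multiplication by $f$.
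Thus $s_\mu^\perp s_\lambda=s_{\lambda/\mu}$ \cite{Macd}.
Let $R$ be the ring of all formal sums $\sum_{\ell\ge0,\,\lambda\in\cP}a_{\ell,\lambda}t^\ell s_\lambda$ with integer coefficients,
and give $t^\ell s_\lambda$ the degree $\ell+|\lambda|$.
The operators $f^\perp$ act on $R$ term by term and commute with $t$.

Put $t=e^{\Lambda_0}$ and $x_j=e^{\epsilon_j}$.
For $\Lambda=\ell\Lambda_0+\varpi_\lambda\in P^+$, let $S_\Lambda$ be the character of $B(\Lambda)$.
As an $\fl$-crystal, $B(\Lambda)$ is a disjoint union of highest weight crystals with finite multiplicities.
Their highest weights have the form $\ell\Lambda_0+\varpi_\sigma$ with $\sigma\in\cP$.
Since $\tf_0$ raises the degree and the other $\tf_i$ preserve it, $S_\Lambda\in R$ and
\begin{equation}\label{eq:lead}
S_\Lambda=t^\ell s_\lambda+(\text{terms of degree}>\deg\Lambda).
\end{equation}
Hence every sum $F=\sum_{\Lambda\in P^+}a_\Lambda S_\Lambda$ with $a_\Lambda\in\Z$ converges in $R$ and determines its coefficients.
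We write $a_\Lambda=(F:S_\Lambda)$.
These sums form a subring $R^+$ of $R$, because a tensor product of highest weight crystals is a disjoint union of highest weight crystals.

Define $E(z)=\sum_{k\ge0}e_kz^k$ and $E_r=\sum_{k\ge0}e_ke_{k+r}$ for $r\in\Z$.
Then $E(z)E(z^{-1})=\sum_rE_rz^r$ and $E_r=E_{-r}$. For $a\in\Z$, put
\[ Y_a=\begin{cases} t^2(E_a+E_{a+1})&\text{in type }\fb,\\ t(E_a-E_{a+2})&\text{in type }\fc,\\ t^2E_a&\text{in type }\fd.\end{cases} \]
If $a\in I$ is not a spin node, then $S_{\Lambda_a}=Y_a$.
This is the limit of the classical formula for the fundamental characters of $\g_n$;
see \cite[Proposition 5.2]{Heo}, where $t$ stands for our $t^2$ in types $\fb$ and $\fd$.
The weights of the spin representations give
\[ S_{\Lambda_0}=tE(1)\ \text{ in type }\fb,\qquad S_{\Lambda_0}\pm S_{\Lambda_1}=tE(\pm1)\ \text{ in type }\fd. \]

Let $\Zh$ be the ring of all formal integer combinations of monomials in commuting variables $\hh_i$ ($i\in I$).
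Define $\yy_a\in\Zh$ for $a\in\Z$ as follows. If $a\in I$ is not a spin node, then $\yy_a=\hh_a$. The other values are determined by
\begin{align*}
\fb:&\quad \yy_0=\hh_0^2-\sum_{k\ge1}\hh_k, && \yy_{-a-1}=\yy_a,\\
\fc:&\quad \yy_{-1}=0, && \yy_{-a-2}=-\yy_a,\\
\fd:&\quad \yy_0=\hh_0^2+\hh_1^2-2\sum_{k\ge1}\hh_{2k},\quad \yy_1=\hh_0\hh_1-\sum_{k\ge1}\hh_{2k+1}, && \yy_{-a}=\yy_a.
\end{align*}

\begin{df}\label{df:partial}
For $m\ge0$ and $a\in I$, put
\[ \partial_m(\hh_a)=\begin{cases}
\sum_{j=0}^m\yy_{a+m-2j}&\text{if $a$ is not a spin node},\\
\hh_0&\text{if $a=0$ in type }\fb,\\
\hh_{(a+m)\bmod2}&\text{if $a\in\{0,1\}$ in type }\fd.
\end{cases} \]
Extend $\partial_m$ to monomials by $\partial_m(1)=\delta_{m,0}$ and $\partial_m(fg)=\sum_{i+j=m}\partial_i(f)\partial_j(g)$,
and then to $\Zh$ term by term.
\end{df}
The last step is legitimate. If $\hh_i$ is given the degree $\deg\Lambda_i$,
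then there are finitely many monomials of each degree, and $\partial_m$ lowers degrees by at most $m$.

\begin{prop}\label{prop:Phi}
The substitution $\hh_i\mapsto S_{\Lambda_i}$ is a ring isomorphism $\Phi:\Zh\to R^+$,
and $\Phi\circ\partial_m=e_m^\perp\circ\Phi$ for all $m\ge0$.
\end{prop}
\begin{proof}
By \eqref{eq:lead}, $\Phi$ is a well-defined ring homomorphism to $R$.
The monomials of $\Zh$ are the $\hh^\Lambda=\prod_i\hh_i^{\langle\Lambda,\alpha_i^\vee\rangle}$ with $\Lambda\in P^+$.
Decomposing a tensor product of fundamental crystals, we get
$\Phi(\hh^\Lambda)=S_\Lambda+\sum_{N<\Lambda}k_{\Lambda N}S_N$ with $k_{\Lambda N}\in\Z_+$. Therefore
\[ \Phi\Big(\sum_\Lambda a_\Lambda\hh^\Lambda\Big)=\sum_N\Big(a_N+\sum_{\Lambda>N}k_{\Lambda N}a_\Lambda\Big)S_N, \]
and the inner sums are finite by \eqref{eq:finite}.
For any prescribed coefficients on the right, these equations have a unique integer solution $(a_N)$,
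by induction on the number of dominant $\Lambda>N$. So $\Phi$ is a bijection onto $R^+$.

Setting $z=\pm1$ in $E(z)E(z^{-1})=\sum_rE_rz^r$ gives $S_{\Lambda_0}^2=\sum_{a\ge0}Y_a$ in type $\fb$, and
\[ S_{\Lambda_0}^2+S_{\Lambda_1}^2=Y_0+2\sum_{k\ge1}Y_{2k},\qquad S_{\Lambda_0}S_{\Lambda_1}=\sum_{k\ge0}Y_{2k+1} \]
in type $\fd$. Together with $E_r=E_{-r}$, this shows that $\Phi(\yy_a)=Y_a$ for all $a\in\Z$ in all three types.

The operator $e^\perp(u)=\sum_mu^me_m^\perp$ is multiplicative, since the coproduct of $e_m$ is $\sum_{i+j=m}e_i\otimes e_j$.
From $e_m^\perp e_k=e_{k-m}$ we get $e^\perp(u)E(z)=E(z)/(1-uz)$. Hence
\[ e_m^\perp E(\pm1)=(\pm1)^mE(\pm1),\qquad e_m^\perp E_r=\sum_{j=0}^mE_{r+m-2j}. \]
So $\Phi(\partial_m\hh_a)=e_m^\perp S_{\Lambda_a}$ for every $a\in I$.
Both $\partial_m$ and $e_m^\perp$ obey the same product rule and commute with convergent sums, which completes the proof.
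\end{proof}

\subsection{Restriction to the Levi subalgebra}
Let $SST(\lambda)$ be the $\fl$-crystal of semistandard tableaux of shape $\lambda$ with letters $1,2,\dots$.
Its highest weight is $\varpi_\lambda$.

\begin{thm}[{\cite{K09}; see also \cite[Section 4]{K11b}}]\label{thm:Kwon}
The $\fl$-crystals $SST(\nu)^\vee\otimes SST(\lambda)$ with $\nu,\lambda\in\cP$ are connected and pairwise non-isomorphic. Moreover,
\[ SST(\lambda)\otimes SST(\nu)^\vee\cong\bigoplus_{\rho,\sigma,\tau\in\cP}
\big(SST(\tau)^\vee\otimes SST(\sigma)\big)^{\oplus\LR^\lambda_{\sigma\rho}\LR^\nu_{\tau\rho}}. \]
\end{thm}

Let $\mathbf 1_\ell$ be the regular $\fl$-crystal with a single element, of weight $\ell\Lambda_0$.
Let $\mathcal D$ be the class of disjoint unions of the crystals
\[ SST(\nu)^\vee\otimes SST(\lambda)\otimes\mathbf 1_\ell\qquad(\nu,\lambda\in\cP,\ \ell\ge0) \]
in which all multiplicities are finite and only finitely many $\nu$ occur.
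Its Grothendieck group is $\mathcal H=\Sym\otimes_\Z R$.
We write $f^\vee F$ for $f\otimes F$, so that the crystal displayed above has class $s_\nu^\vee\,t^\ell s_\lambda$.

Suppose that $X\in\mathcal D$ has class $F\in R$.
By Theorem \ref{thm:Kwon}, $X\otimes SST(\nu)^\vee$ lies in $\mathcal D$ and has class
$\sum_{\tau\subseteq\nu}s_\tau^\vee\,(s_{\nu/\tau}^\perp F)$.
It follows that $\mathcal D$ is closed under tensor products.
Thus $\mathcal H$ is a ring, with commutative subrings $\Sym^\vee$ and $R$, in which
\begin{equation}\label{eq:H}
F\,f^\vee=\sum f_{(1)}^\vee\,\big(f_{(2)}^\perp F\big)\qquad(f\in\Sym,\ F\in R).
\end{equation}

Let $\res B$ denote a $\g$-crystal $B$ regarded as an $\fl$-crystal. We have already seen that $[\res B(\Lambda)]=S_\Lambda$.
For level zero we use the columns of Kashiwara-Nakashima and Lecouvey \cite{KN94,Le09}; see \cite[Theorem 4.12]{Heo}.
The crystal $B(\varpi_1)$ consists of the letters
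\[ \dots<\overline2<\overline1<0<1<2<\cdots, \]
where $0$ occurs only in type $\fb$, and $1,\overline1$ are incomparable in type $\fd$.
The weights of $j$, $\overline j$, $0$ are $\epsilon_j$, $-\epsilon_j$, $0$.
For $i\ge1$, the $i$-arrows are $i\to i+1$ and $\overline{i+1}\to\overline i$.
The crystal $B(\varpi_k)$ is the set of words $a_1\otimes\dots\otimes a_k$ in which each pair of adjacent letters satisfies
\[ a_s<a_{s+1},\quad\text{or}\quad a_s=a_{s+1}=0\ \ (\text{type }\fb),\quad\text{or}\quad\{a_s,a_{s+1}\}=\{1,\overline1\}\ \ (\text{type }\fd). \]

\begin{lem}\label{lem:column}
We have $\res B(\varpi_k)\in\mathcal D$ and
\[ \sum_{k\ge0}[\res B(\varpi_k)]\,u^k=c(u)\Big(\sum_{p\ge0}e_p^\vee u^p\Big)E(u), \]
where $c(u)$ is $(1-u)^{-1}$, $1$, $(1-u^2)^{-1}$ in types $\fb$, $\fc$, $\fd$, respectively.
\end{lem}
\begin{proof}
Each word as above factors uniquely as $w_-\otimes w_0\otimes w_+$, subject to the following conditions.
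The word $w_-$ is strictly increasing in the barred letters, and $w_+$ is strictly increasing in $1,2,\dots$.
The word $w_0$ is $0^{\otimes m}$ in type $\fb$, empty in type $\fc$, and $(1\otimes\overline1)^{\otimes m}$ in type $\fd$, for some $m\ge0$.
(In type $\fd$, the letters $1$ and $\overline1$ form an alternating block.
An initial $\overline1$ of this block goes to $w_-$, and a final $1$ goes to $w_+$.)
Conversely, every such triple gives an allowed word.

The words $w_-$ of length $p$ form $SST((1^p))^\vee$, and the words $w_+$ of length $q$ form $SST((1^q))$.
Each $w_0$ is a trivial $\fl$-crystal. The formula follows.
\end{proof}

\begin{prop}\label{prop:theta}
There is a ring homomorphism $\theta:\Sym\to\mathcal H$ with $\theta(s_\mu)=[\res B(\varpi_\mu)]$.
The elements $\theta(s_\mu)$ form a basis of $\mathcal H$ as a right $R$-module, and
\begin{equation}\label{eq:theta}
F\,\theta(f)=\sum\theta(f_{(1)})\,\big(f_{(2)}^\perp F\big)\qquad(f\in\Sym,\ F\in R).
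\end{equation}
\end{prop}
\begin{proof}
By Theorem \ref{thm:NS}\,(2), $B(\varpi_\mu)$ is a component of a tensor product of crystals $B(\varpi_k)$.
So $\res B(\varpi_\mu)\in\mathcal D$, and the same theorem shows that $\theta$ is a ring homomorphism.

Put $\mathcal H_d=\bigoplus_{|\nu|\le d}s_\nu^\vee R$.
By \eqref{eq:H}, this is a ring filtration whose associated graded ring is the commutative ring $\Sym\otimes R$.
Lemma \ref{lem:column} gives $\theta(e_k)\in e_k^\vee+\mathcal H_{k-1}$.
Expanding $s_\mu$ as a polynomial in the $e_k$, we obtain
\begin{equation}\label{eq:tri}
\theta(s_\mu)\in s_\mu^\vee+\mathcal H_{|\mu|-1}.
\end{equation}
This proves the assertion about the basis.

Let $\Theta(u)=\sum_k\theta(e_k)u^k$. By Lemma \ref{lem:column}, \eqref{eq:H} and the commutativity of $R$,
\[ F\,\Theta(u)=c(u)\Big(\sum_pe_p^\vee u^p\Big)\big(e^\perp(u)F\big)E(u)=\Theta(u)\,\big(e^\perp(u)F\big). \]
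This is \eqref{eq:theta} for $f=e_k$.
The coproduct and the map $f\mapsto f^\perp$ are ring homomorphisms,
so the elements $f$ that satisfy \eqref{eq:theta} for all $F$ form a subring of $\Sym$.
This subring contains every $e_k$, and hence it is $\Sym$.
\end{proof}

\section{The Grothendieck ring}\label{sec:ring}
\subsection{The category of nonnegative level}
Let $\mathcal C$ be the category of $\g$-crystals isomorphic to
\begin{equation}\label{eq:object}
\bigoplus_{\mu\in\cP,\ \Lambda\in P^+}\big(B(\varpi_\mu)\otimes B(\Lambda)\big)^{\oplus m_{\mu,\Lambda}},
\end{equation}
where every $m_{\mu,\Lambda}$ is finite and only finitely many $\mu$ occur.
This is the category of \cite[Section 6.1]{Heo} without the parity condition on $\lv(\Lambda)$.
Let $\mathcal K$ be its Grothendieck group with respect to disjoint union.

\begin{prop}\label{prop:embed}
The category $\mathcal C$ is closed under tensor products, and restriction is a ring isomorphism
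\[ \mathcal K\ \xrightarrow{\ \sim\ }\ \bigoplus_{\mu\in\cP}\theta(s_\mu)R^+\ \subseteq\ \mathcal H,\qquad
[B(\varpi_\mu)\otimes B(\Lambda)]\mapsto\theta(s_\mu)S_\Lambda. \]
For $\Lambda,K\in P^+$ and $\mu,\tau\in\cP$, we have
\begin{equation}\label{eq:commute}
[B(\Lambda)\otimes B(\varpi_\mu):B(\varpi_\tau)\otimes B(K)]=(s_{\mu/\tau}^\perp S_\Lambda:S_K).
\end{equation}
\end{prop}
\begin{proof}
Let $B$ be of the form \eqref{eq:object}, with arbitrary cardinals $m_{\mu,\Lambda}$.
We claim that $B\in\mathcal C$ if and only if $\res B\in\mathcal D$.
If $B\in\mathcal C$, then each $F_\mu=\sum_\Lambda m_{\mu,\Lambda}S_\Lambda$ converges,
so $\res B\in\mathcal D$, with class $\sum_\mu\theta(s_\mu)F_\mu$.
For the converse, let $\Lambda=\ell\Lambda_0+\varpi_\lambda$.
By \eqref{eq:lead} and \eqref{eq:tri}, $\res(B(\varpi_\mu)\otimes B(\Lambda))$ has a component
$SST(\mu)^\vee\otimes SST(\lambda)\otimes\mathbf 1_\ell$.
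So the two finiteness conditions for $\res B$ imply those for $B$.

If $B_1,B_2\in\mathcal C$, then $B_1\otimes B_2$ has the form \eqref{eq:object} by Theorem \ref{thm:NS}\,(3) and (4),
and its restriction lies in $\mathcal D$. By the claim, $B_1\otimes B_2\in\mathcal C$.
Thus $\mathcal K$ is a ring, and restriction is a ring homomorphism with the stated image.
It is injective, because the $\theta(s_\mu)$ are independent over $R$ and an element of $R^+$ determines its coefficients.

By Proposition \ref{prop:Phi}, $R^+$ is stable under every $f^\perp$.
By \eqref{eq:theta}, we have $S_\Lambda\theta(s_\mu)=\sum_\tau\theta(s_\tau)(s_{\mu/\tau}^\perp S_\Lambda)$, which gives \eqref{eq:commute}.
\end{proof}

\subsection{Presentation of the Grothendieck ring}
Let $\Z[\mathbf z]=\Z[\zz_1,\zz_2,\dots]$ be a polynomial ring, and put $\zz_0=1$.
We can now state our first main result.

\begin{thm}\label{thm:ring}
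The group $\mathcal A=\Z[\mathbf z]\otimes_\Z\Zh$ has a unique ring structure in which the two factors are subrings,
$g\otimes f$ is the product $gf$, and
\begin{equation}\label{eq:relation}
f\,\zz_k=\sum_{m=0}^k\zz_{k-m}\,\partial_m(f)\qquad(f\in\Zh,\ k\ge1),
\end{equation}
with $\partial_m$ as in Definition \ref{df:partial}.
There is a ring isomorphism $\mathcal A\to\mathcal K$ such that
\[ \zz_k\mapsto[B(\varpi_k)],\qquad \hh_i\mapsto[B(\Lambda_i)]. \]
\end{thm}
\begin{proof}
Identify $\Z[\mathbf z]$ with $\Sym$ by $\zz_k=e_k$.
By Propositions \ref{prop:Phi} and \ref{prop:theta}, the map $g\otimes f\mapsto\theta(g)\Phi(f)$
is an additive bijection from $\mathcal A$ to $\bigoplus_\mu\theta(s_\mu)R^+$, and it is a ring homomorphism on each factor.
By Proposition \ref{prop:embed}, its target is a ring isomorphic to $\mathcal K$.
Transport the multiplication to $\mathcal A$.
Then \eqref{eq:relation} follows from \eqref{eq:theta} for $e_k$ and from $\Phi\circ\partial_m=e_m^\perp\circ\Phi$.
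The ring structure is unique, since repeated use of \eqref{eq:relation} rewrites any product as a sum of elements $gf$.
\end{proof}

\begin{rem}
The power sums $p_r$ are primitive, so \eqref{eq:theta} gives $F\theta(p_r)-\theta(p_r)F=p_r^\perp F$.
Hence $\mathbb Q\otimes\mathcal K$ is the Ore extension of $\mathbb Q\otimes R^+$
by the commuting derivations $p_r^\perp=r\,\partial/\partial p_r$.
\end{rem}

\begin{rem}\label{rem:even}
We compare Theorem \ref{thm:ring} with \cite[Theorems 6.4 and 6.8]{Heo}.
In type $\fc$, the generators and the commutation relations between them are the same.
In type $\fb$, the even-level part of $\Zh$ is
$\Z[\![\hh_0^2,\hh_1,\hh_2,\dots]\!]=\Z[\![\yy_0,\yy_1,\dots]\!]$, and the $\yy_a$ are the generators used there.

In type $\fd$, the generators of positive level in \cite{Heo} are $H_0=[B(2\Lambda_0)]$, $\overline H_0=[B(2\Lambda_1)]$,
$H_1=[B(\Lambda_0+\Lambda_1)]$ and $H_a=[B(\Lambda_a)]$ for $a\ge2$.
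The characters in \cite[Proposition 5.2]{Heo} show that $H_0+\overline H_0=\yy_0$, $H_0-\overline H_0=\hh_0^2-\hh_1^2$,
and $H_a=\yy_a$ for $a\ge1$. Hence
\[ \hh_0^2=H_0+\sum_{k\ge1}H_{2k},\qquad\hh_1^2=\overline H_0+\sum_{k\ge1}H_{2k},\qquad\hh_0\hh_1=\sum_{k\ge0}H_{2k+1}, \]
and consequently
\begin{equation}\label{eq:quadric}
\Big(H_0+\sum_{k\ge1}H_{2k}\Big)\Big(\overline H_0+\sum_{k\ge1}H_{2k}\Big)=\Big(\sum_{k\ge0}H_{2k+1}\Big)^2.
\end{equation}
So in type $\fd$ the surjection from the power series ring in \cite[Theorem 6.4]{Heo} is not injective,
and \eqref{eq:quadric} has to be imposed there and in \cite[Theorem 6.8]{Heo}.
No other relation is needed. Indeed, the even-level part of $\Zh$ consists of the power series in
$\hh_0^2,\hh_0\hh_1,\hh_1^2,\hh_2,\hh_3,\dots$, and the relations among these are generated by $\hh_0^2\cdot\hh_1^2=(\hh_0\hh_1)^2$.
\end{rem}

\section{Tensor products of arbitrary level}\label{sec:general}
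\subsection{A highest weight crystal times a lowest weight crystal}
For $\Lambda,M,K\in P^+$ and $\gamma\in\cP$, define
\[ r_{\Lambda,M}^{\gamma,K}=\big((s_\gamma^\perp S_M)\,S_K:S_\Lambda\big). \]
By \eqref{eq:commute}, this is a nonnegative integer.
It vanishes unless $\lv(K)=\lv(\Lambda)-\lv(M)$, and by \eqref{eq:lead} it vanishes unless $\deg K\le\deg\Lambda$.

\begin{prop}\label{prop:highlow}
If $\Lambda,M\in P^+$ and $\lv(\Lambda)\ge\lv(M)$, then
\[ B(\Lambda)\otimes B(-M)\cong\bigoplus_{\gamma\in\cP,\ K\in P^+}\big(B(\varpi_\gamma)\otimes B(K)\big)^{\oplus r_{\Lambda,M}^{\gamma,K}}. \]
\end{prop}
\begin{proof}
By Proposition \ref{prop:recip}, each component is an extremal weight crystal, and its level is nonnegative.
So it is isomorphic to some $B(\varpi_\gamma)\otimes B(K)$.
By \eqref{eq:recip}, the multiplicity of this crystal is $[B(M)\otimes B(\varpi_\gamma)\otimes B(K):B(\Lambda)]$.
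By \eqref{eq:theta},
\[ S_M\,\theta(s_\gamma)\,S_K=\sum_\tau\theta(s_\tau)\,(s_{\gamma/\tau}^\perp S_M)\,S_K. \]
By Proposition \ref{prop:embed}, the multiplicity is the coefficient of $S_\Lambda$ in the term $\tau=\emptyset$.
\end{proof}

In all three types, \eqref{eq:recipcount} with $B(\xi)=B(\varpi_\gamma)\otimes B(K)$
expresses $r_{\Lambda,M}^{\gamma,K}$ as a number of crystal elements.
In types $\fc$ and $\fd$, it is also a branching multiplicity for classical groups.
Let $G_\ell$ be $\mathrm{Sp}_{2\ell}$ in type $\fc$ and $\mathrm O_\ell$ in type $\fd$, and let $V_\ell$ be its natural module.
For $\Lambda=\ell\Lambda_0+\varpi_\lambda\in P^+$, let $U_\Lambda$ be the irreducible $G_\ell$-module labelled by $\lambda'$,
and let $\chi_\Lambda$ be its character.
Howe duality on the exterior algebra \cite{H95,W99} gives
\begin{equation}\label{eq:Howe}
\Omega_\ell(g):=t^\ell\prod_{j\ge1}\det(1+x_jg)=\sum_{\lv(\Lambda)=\ell}\chi_\Lambda(g)\,S_\Lambda\qquad(g\in G_\ell).
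\end{equation}

\begin{cor}\label{cor:Howe}
In types $\fc$ and $\fd$, suppose that $\lv(M)=m$, $\lv(K)=k$ and $\lv(\Lambda)=m+k$. Then
\[ r_{\Lambda,M}^{\gamma,K}=\dim\mathrm{Hom}_{G_m\times G_k}\big(U_M\boxtimes U_K,\ U_\Lambda\otimes\mathbb S_{\gamma'}(V_m)\big), \]
where $\mathbb S_{\gamma'}$ is the Schur functor and $G_k$ acts trivially on $V_m$.
\end{cor}
\begin{proof}
The dual Cauchy identity gives $s_\gamma^\perp\Omega_m(g)=s_{\gamma'}(g)\,\Omega_m(g)$.
So for $g\in G_m$ and $h\in G_k$,
\[ \big(s_\gamma^\perp\Omega_m(g)\big)\,\Omega_k(h)=s_{\gamma'}(g)\,\Omega_{m+k}(g\oplus h). \]
Expand both sides by \eqref{eq:Howe} and take the coefficient of $S_\Lambda$. We obtain
$\sum_{M,K}r_{\Lambda,M}^{\gamma,K}\chi_M(g)\chi_K(h)=s_{\gamma'}(g)\chi_\Lambda(g\oplus h)$, as required.
\end{proof}

\subsection{The general rule}
We now give our second main result.

\begin{thm}\label{thm:main}
Let $B_j=B(M_j,\mu_j,N_j)$ for $j=1,2$, where $M_j,N_j\in P^+$ and $\mu_j\in\cP$.
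\begin{enumerate}
\item If $\lv(N_1)\ge\lv(M_2)$, then
\[ B_1\otimes B_2\cong\bigoplus_{\nu\in\cP,\ \Lambda\in P^+}B(M_1,\nu,\Lambda)^{\oplus m_{\nu,\Lambda}}, \]
where $m_{\nu,\Lambda}$ is the finite sum
\[ m_{\nu,\Lambda}=\sum_{\gamma,\sigma,\tau\in\cP}\ \sum_{K\in P^+}
\LR_{\mu_1\gamma}^{\sigma}\ \LR_{\sigma\tau}^{\nu}\ r_{N_1,M_2}^{\gamma,K}\
\big((s_{\mu_2/\tau}^\perp S_K)\,S_{N_2}:S_\Lambda\big). \]
\item If $\lv(N_1)\le\lv(M_2)$, then
\[ B_1\otimes B_2\cong\bigoplus_{\nu\in\cP,\ \Lambda\in P^+}B(\Lambda,\nu,N_2)^{\oplus m'_{\nu,\Lambda}}, \]
where $m'_{\nu,\Lambda}$ is the number given by \textup{(1)} for $B(N_2,\mu_2,M_2)\otimes B(N_1,\mu_1,M_1)$.
\item Up to isomorphism, the crystals $B(M,\mu,\Lambda)$ with $(M,\mu,\Lambda)\in P^+\times\cP\times P^+$
list, without repetition, the connected components of finite tensor products of extremal weight crystals.
\end{enumerate}
\end{thm}
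\begin{proof}
(1) Apply Proposition \ref{prop:highlow} to the two middle factors $B(N_1)\otimes B(-M_2)$ of $B_1\otimes B_2$.
We find that $B_1\otimes B_2$ is the disjoint union, over $\gamma$ and $K$, of $r_{N_1,M_2}^{\gamma,K}$ copies of
\[ B(-M_1)\otimes\Big(B(\varpi_{\mu_1})\otimes B(\varpi_\gamma)\otimes B(K)\otimes B(\varpi_{\mu_2})\otimes B(N_2)\Big). \]
The crystal in parentheses belongs to $\mathcal C$. By \eqref{eq:theta}, the class of its restriction is
\[ \sum_{\tau\subseteq\mu_2}\theta(s_{\mu_1}s_\gamma s_\tau)\,(s_{\mu_2/\tau}^\perp S_K)\,S_{N_2}. \]
Proposition \ref{prop:embed} now gives the stated decomposition.
For fixed $\nu$, a nonzero term has $\gamma,\sigma,\tau\subseteq\nu$ and $\deg K\le\deg N_1$, so the sum is finite.

(2) Apply (1) to $(B_1\otimes B_2)^\vee\cong B_2^\vee\otimes B_1^\vee$ and use \eqref{eq:dual}.

(3) By Theorem \ref{thm:class}, the $B(M,\mu,\Lambda)$ are connected and pairwise non-isomorphic,
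and every extremal weight crystal is one of them.
Each of them is a tensor product of extremal weight crystals by definition.
By (1), (2) and induction on the number of factors, no other component occurs.
\end{proof}

\begin{cor}
Let $\xi,\eta\in P$. If $\lv(\xi)<0<\lv(\eta)$, then no component of $B(\xi)\otimes B(\eta)$ is an extremal weight crystal.
In every other case, all components are extremal weight crystals.
\end{cor}
\begin{proof}
Write $B(\xi)=B_1$ and $B(\eta)=B_2$ as in Theorem \ref{thm:main}.
In the first case $N_1=M_2=0$ and $M_1,N_2\ne0$.
The components are of the form $B(M_1,\nu,N_2)$, and Theorem \ref{thm:class} applies.

Suppose that $\lv(\xi)\ge0$, so that $M_1=0$.
If $\lv(N_1)\ge\lv(M_2)$, then the components are of the form $B(0,\nu,\Lambda)$.
Otherwise $M_2\ne0$, hence $N_2=0$, and the components are of the form $B(\Lambda,\nu,0)$.
The case $\lv(\eta)\le0$ is dual.
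\end{proof}

\begin{ex}\label{ex:infinite}
For $k\ge0$, let $\gamma_k$ be $(1^k)$, $(2^k)$, $(1^{2k})$ in types $\fb$, $\fc$, $\fd$, respectively.
Then $(s_\gamma^\perp S_{\Lambda_0}:S_{\Lambda_0})$ is $1$ if $\gamma$ is one of the $\gamma_k$, and $0$ otherwise.
This follows from the formula for $S_{\Lambda_0}$ in types $\fb$ and $\fd$,
and from Corollary \ref{cor:Howe} with $G_1=\mathrm{SL}_2$ in type $\fc$. Hence
\[ B(\Lambda_0)\otimes B(-\Lambda_0)\cong\bigoplus_{k\ge0}B(\varpi_{\gamma_k}), \]
whereas $B(-\Lambda_0)\otimes B(\Lambda_0)$ is connected.

By \eqref{eq:commute}, $B(\Lambda_0)$ occurs once in each $B(\Lambda_0)\otimes B(\varpi_{\gamma_k})$.
So it occurs infinitely often in $B(\Lambda_0)\otimes B(\Lambda_0)\otimes B(-\Lambda_0)$.
In particular, no class of crystals with finite multiplicities that is closed under tensor products
contains both $B(\Lambda_0)$ and $B(-\Lambda_0)$.
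In this sense, the sign condition in Theorem \ref{thm:ring} cannot be dropped.
\end{ex}

\end{document}
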